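\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\comp}{\mathrm{comp}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\coNEXP}{\mathsf{coNEXP}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\St}{\tilde\Sigma^{1,b}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\card}[1]{\lVert #1\rVert}
\let\phi\varphi

\begin{document}

\title[A direct proof of the consistency of lower bounds for NEXP]
{A direct proof of the consistency of\\ stronger lower bounds for NEXP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thapen proved that $\NEXP\not\subseteq\EXP/\poly$ and
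$\NEXP\not\subseteq\coNEXP$ are consistent with the bounded arithmetic theory
$V^0_2$ together with all true universal closures of $\NEXP$ predicates. His
proof is a reduction to the exponential lower bound for constant-depth Frege
proofs of the pigeonhole principle. We give a short proof from first
principles, in which one counting argument yields a model of both conjectures.
The same model satisfies $\NEXP\not\subseteq\coNEXP/\poly$, which settles a case
that Thapen left open.
\end{abstract}

\maketitle

\section{Introduction}

Buss's theory $V^0_2$~\cite{Bus86} speaks about numbers and about bounded sets
of numbers. A set can hold an exponentially long computation, so one can ask
which conjectures about $\NEXP$ are consistent with the theory. Atserias, Buss
and M\"uller~\cite{ABM} proved that $\NEXP\not\subseteq\mathsf{P}/\poly$ is one
of them. Thapen strengthened both the conjecture and the theory, adding the
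axioms $\forall\St_1(\NN)$ of Definition~\ref{def:theory}.

\begin{thm}[\cite{Tha25}]\label{the:exp_poly}
$V^0_2+\forall\St_1(\NN)\nvdash\NEXP\subseteq\EXP/\poly$.
\end{thm}

He also proved a companion result, in which $\coNEXP$ predicates may not have
parameters.

\begin{thm}[\cite{Tha25}]\label{the:conexp}
$V^0_2+\forall\St_1(\NN)\nvdash\NEXP\subseteq\coNEXP$.
\end{thm}

In this note we give a simpler proof of these theorems. The only earlier proof
that we know of, the one in~\cite{Tha25}, passes through propositional logic.
Compactness and Parikh's theorem reduce the extra axioms to a bounded part of a
single axiom, whose witnesses are packed into an oracle. The Paris--Wilkie
translation turns a first-order proof into constant-depth Frege refutations,
and these are restricted to refutations of the negated pigeonhole principle.
The remaining difficulty is contained in the lower bound of~\cite{KPW95,PBI93},
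which needs a switching lemma and a method of evaluating the lines of a Frege
proof.

Of this chain we keep only the counting argument behind the switching lemma,
and we prove it in full. We start from a cut in a nonstandard model of true
arithmetic, keep all its coded sets, and add a generic perfect matching on a
set of odd size. The old sets witness all the extra axioms at once. They also
contain every deterministic computation, so an $\EXP/\poly$ predicate still
defines an old set. But the odd sizes which now have a perfect matching form a
$\NEXP$ set with no least element, and such a set cannot be old. The complete
proof is in Section~\ref{sec:exp}. It involves no proof system or translation,
and quotes no lower bound.

Having an explicit model also lets us answer a question from~\cite{Tha25}.

\begin{thm}\label{the:conexp_poly}
$V^0_2+\forall\St_1(\NN)\nvdash\NEXP\subseteq\coNEXP/\poly$.
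\end{thm}

This inclusion is true~\cite{BFS09}, so it is independent of the theory. The
theorem also removes the restriction on parameters in
Theorem~\ref{the:conexp}. It takes one further lemma, which is not needed for
the other two theorems.

Our tools are classical. Forcing with partial matchings, and the way we find
least elements, go back to Paris and Wilkie~\cite{PW85}. The forcing conditions
we use, and the idea of preserving bounded induction by a switching argument,
are due to Ajtai~\cite{Ajt90,Ajt94}; see~\cite{Kra95,AM15} for later
treatments. Our names for sets are close to the shallow trees of~\cite{Kra11}.
Lemma~\ref{lem:switch} is a version of H{\aa}stad's switching
lemma~\cite{Has86} for matchings~\cite{KPW95,PBI93,BP96}, and its proof is
Razborov's encoding argument~\cite{Raz95}, as presented in~\cite{Bea94,Tha09}.
The idea of shrinking a counterexample to a counting principle to defeat an
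upper bound on $\NEXP$ is from~\cite{ABM}, and the use of soundness for
Theorem~\ref{the:conexp} is from~\cite{Tha25}. Our contribution is the direct
route to the first two theorems and, as far as we know,
Theorem~\ref{the:conexp_poly}.

\medskip

We use the notation of~\cite{Tha25}. The number sort has the symbols
$0,1,+,\cdot,\le,\lfloor x/2\rfloor$, the binary length $|x|$, and
$x\#y=2^{|x|\cdot|y|}$. The formula $n\in\Log$ says that $n=|y|$ for some~$y$.
Capital letters are set variables, and tuples are coded by a pairing function.
A formula is $\Sigma^{1,b}_0$ if its only quantifiers are bounded number
quantifiers. It is $\Sigma^b_\infty(\vec X)$ if moreover its set variables are
among~$\vec X$. The theory $V^0_2$ consists of the true universal axioms BASIC,
with induction and bounded comprehension for $\Sigma^{1,b}_0$ formulas. The
$\NEXP$ predicates are represented by the $\St_1$ formulas, those of the form
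$\exists\vec X\,\theta(\vec X,\vec z)$ with $\theta$ in
$\Sigma^b_\infty(\vec X)$.

\begin{defi}\label{def:theory}
$\forall\St_1(\NN)$ is the set of universal closures of $\St_1$ formulas which
hold in the standard model, that is, in $\NN$ with its finite subsets. We write
$T$ for $V^0_2+\forall\St_1(\NN)$.
\end{defi}

The cardinality of a finite set $A$ is written $\card{A}$.

\section{$\NEXP$ and $\EXP/\poly$}\label{sec:exp}

We recall the formalization from~\cite{Tha25}. The $\Sigma^b_\infty(W)$ formula
$\comp(e,t,W)$ says that $W$ records the computation of the universal
deterministic machine on input~$e$ with time and space~$t$. The formula
$\acc(e,t)$ says that some such $W$ is accepting. By induction on time, $V^0_2$
proves that any two such records agree. For $c\in\NN$ put
\[
\alpha^c_\phi\ :=\ \forall n{\in}\Log\ \exists e{<}2^{n^c}\ \forall x{<}2^n\
\bigl(\acc((e,x),2^{n^c})\leftrightarrow\phi(x)\bigr).
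\]
For Theorem~\ref{the:exp_poly} we need a $\St_1$ formula $\phi$ and a model of
$T$ in which every $\alpha^c_\phi$ fails. We take
\[
\phi(x)\ :=\ \exists Y\ \text{``$Y$ is a perfect matching on
$\{0,\dots,2x\}$''}.
\]

We begin with the counting argument. A \emph{matching} is a set of disjoint
edges on a fixed finite vertex set, and the vertices that it does not cover are
\emph{free}. Two matchings are \emph{compatible} if their union is a matching.
Let $F$ be a set of matchings. A matching \emph{decides} $F$ if it contains a
member of $F$ or is compatible with no member of~$F$. We call $F$
\emph{$h$-shallow over} a matching $\rho$ if every matching $\tau\supseteq\rho$
with at least $4h$ free vertices is compatible with some $\pi$ such that
$\card{\pi}<2h$ and $\rho\cup\pi$ decides~$F$.

\begin{lem}\label{lem:switch}
Let $h,k,m\ge1$. Let $\gamma$ be a matching with $v$ free vertices, where $v-m$
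is even and at least $4km^4$. Suppose we are given fewer than $2^h$ sets, each
consisting of matchings with at most $k$ edges. Then they are all $h$-shallow
over a single $\rho\supseteq\gamma$ with exactly $m$ free vertices.
\end{lem}

\begin{proof}
Let $F$ be one of the sets, and order it. If $\rho$ does not decide~$F$, let
$C$ be the first member of $F$ compatible with $\rho$, and let
$\sigma=C\setminus\rho$, which is nonempty. A \emph{step} extends $\rho$ to a
matching $\rho\cup\pi$ by choosing a partner for each vertex of~$\sigma$. That
is, $\pi$ covers these vertices and every edge of $\pi$ contains one of them.
Thus $\card{\pi}\le2\card{\sigma}$, and $\pi=\sigma$ is one possible choice. A
\emph{run} is a sequence of zero or more steps. Call $\rho$ \emph{bad} if some
run from $\rho$ adds at least $2h$ edges.

If $\rho$ is not bad, then $F$ is $h$-shallow over~$\rho$. Indeed, given $\tau$,
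take a longest run from $\rho$ whose set $\pi$ of added edges is compatible
with~$\tau$. Then $\card{\pi}<2h$. Suppose that $\rho\cup\pi$ does not decide
$F$, and consider the next~$\sigma$. Adding $\sigma$ is a step, so
$\card{\pi}+\card{\sigma}<2h$. Hence $\tau\cup\pi$ has more than
$2\card{\sigma}$ free vertices, and extends to a matching that covers the
vertices of~$\sigma$. Choosing their partners from this matching gives a longer
run, a contradiction.

Let $\Omega_s$ be the set of extensions of $\gamma$ with $m-2s$ free vertices.
By the union bound, it suffices to show that at most a $2^{-h}$ fraction of
$\Omega_0$ is bad. There are at most $m^2/2$ ways to add an edge to a member of
$\Omega_s$, and at least $(v-m)/2\ge2km^4$ ways to delete an edge outside
$\gamma$ from a member of~$\Omega_{s+1}$. Therefore
$\card{\Omega_s}\le(4km^2)^{-s}\card{\Omega_0}$.

Take a bad $\rho\in\Omega_0$ and a run
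$\rho=\rho_1\subset\dots\subset\rho_{q+1}$ adding at least $2h$ edges. Let step
$i$ use $C_i,\sigma_i,\pi_i$, and put $s_i=\card{\sigma_i}$ and
$s=s_1+\dots+s_q$. Then $s\ge h$. The vertices of $\sigma_j$ are free in
$\rho_j$ and covered in $\rho_{j+1}$, so each
\[
\mu_i:=\rho_i\cup\sigma_i\cup\dots\cup\sigma_q\qquad(1\le i\le q+1)
\]
is a matching, and $\mu_1\in\Omega_s$.

We count the ways to recover $\rho$ from $\mu_1$ and $s_1,\dots,s_q$. Suppose
we know~$\mu_i$. Then we know $C_i$, as it is the first member of $F$ contained
in~$\mu_i$. There are at most $k^{s_i}$ choices for $\sigma_i\subseteq C_i$.
The vertices of $\pi_i$ are among the at most $m$ free vertices of
$\mu_i\setminus\sigma_i$, so there are then at most $m^{2s_i}$ choices
for~$\pi_i$. These choices determine
$\mu_{i+1}=(\mu_i\setminus\sigma_i)\cup\pi_i$. At the end we know
$\rho=\mu_1\setminus\bigcup_i\sigma_i$. There are $2^{s-1}$ sequences of
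positive integers with sum~$s$, so the number of bad $\rho$ is at most
\[
\sum_{s\ge h}2^{s-1}(km^2)^s\card{\Omega_s}
\ \le\ \sum_{s\ge h}2^{-s-1}\card{\Omega_0}
\ =\ 2^{-h}\card{\Omega_0}.\qedhere
\]
\end{proof}

Now fix a countable nonstandard model $N$ of true arithmetic and an odd
nonstandard $a\in N$. A set is \emph{coded} if it is a finite set in the sense
of~$N$. Call $x\in N$ \emph{small} if $x^c<a$ for all $c\in\NN$, and
\emph{large} otherwise. The small numbers form an initial segment which
contains $|a|$ and is closed under addition and multiplication. So the initial
segment
\[
I:=\{x\in N: |x|\text{ is small}\}
\]
contains $a$ and is closed under all function symbols of the language.

\begin{lem}\label{lem:model}
There is a family $\X$ of bounded subsets of $I$, containing all coded subsets
of $I$ and a perfect matching on $[0,a)$, such that $M=(I,\X)$ is a model
of~$V^0_2$.
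\end{lem}

\begin{proof}
The letters $\gamma,\rho,\sigma,\pi,\tau$ now range over coded matchings on
$[0,a)$. Such a matching is \emph{small} if its number of edges is small, and
is a \emph{condition} if its number of free vertices is large. The union of a
condition with a compatible small matching is a condition.

Let $P_0,P_1,\dots$ list the sets of conditions that are definable, with
parameters, in $N$ expanded by a predicate for smallness. Put
$\gamma_0=\emptyset$. Let $\gamma_{i+1}$ be an extension of $\gamma_i$ in $P_i$
if there is one, and $\gamma_i$ otherwise. Let $G$ consist of the coded
matchings contained in some~$\gamma_i$. Then $G$ is a set of conditions closed
under finite unions, and for every $P$ on the list,
\begin{equation}\label{eq:generic}
\text{either $G$ meets $P$, or some member of $G$ has no extension in $P$.}
\end{equation}
In particular, if $\rho\in G$ and every condition extending $\rho$ has an
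extension in $P$, then $G$ meets~$P$. We refer to this as \emph{genericity}.

Suppose that $h\ge1$ is small and that we have a coded family of fewer than
$2^h$ sets of small matchings. Then
\begin{equation}\label{eq:shallow}
\text{there is $\rho\in G$ over which every set in the family is $h$-shallow.}
\end{equation}
To see this, let $k\ge1$ be a small bound on the sizes of the matchings, which
exists because the family is coded. Given a condition with $v$ free vertices,
let $m$ be the greatest odd number with $m^5\le v$. Then $m$ is large, $v-m$ is
even, and $v-m\ge(m-1)m^4\ge4km^4$. So Lemma~\ref{lem:switch}, applied in $N$,
extends the condition to a suitable one, and genericity gives~\eqref{eq:shallow}.

A \emph{name} is a coded set $D$ of pairs $(x,\sigma)$ with $x\in I$ and
$\sigma$ small. It names the bounded set
\[
D^G:=\{x:(x,\sigma)\in D\text{ for some }\sigma\in G\}.
\]
Let $\X$ consist of all sets that have a name. A coded $A\subseteq I$ is named
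by $A\times\{\emptyset\}$. The matching $\bigcup G$ is named by the pairs
$(u,\{u\})$ with $u$ an edge. It is perfect by genericity, since any condition
can be extended to cover any given vertex. We check three properties of~$\X$.

\smallskip\noindent
\emph{Every nonempty $D^G$ has a least element.}
Some $\sigma_0\in G$ occurs in~$D$. Given a condition
$\gamma\supseteq\sigma_0$, choose $(x,\sigma)\in D$ with $\sigma$ compatible
with $\gamma$ and with $x$ least possible. The condition $\gamma\cup\sigma$
contains a matching paired with~$x$, and is incompatible with all matchings
paired with smaller numbers. By genericity some member of $G$ has this property
for some~$x$, and that $x$ is the least element of~$D^G$.

\smallskip\noindent
\emph{If $B\subseteq I$ is coded, then $B\setminus D^G\in\X$.}
For $x\in B$ let $F_x=\{\sigma:(x,\sigma)\in D\}$. Take a small $h\ge1$ with
$\card{B}<2^h$, and take $\rho\in G$ from~\eqref{eq:shallow} for this family.
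Define a name
\[
E:=\{(x,\pi):x\in B,\ \card{\pi}<2h,\
\text{$\rho\cup\pi$ is a matching compatible with no member of $F_x$}\}.
\]
Members of $G$ are pairwise compatible, so $E^G\subseteq B\setminus D^G$.
Conversely, let $x\in B\setminus D^G$. By shallowness and genericity there is
$\pi\in G$ with $\card{\pi}<2h$ such that $\rho\cup\pi$ decides~$F_x$. This
matching contains no member of $F_x$, since $x\notin D^G$. So $(x,\pi)\in E$
and $x\in E^G$.

\smallskip\noindent
\emph{If $B\subseteq I$ is a coded set of tuples and $\psi$ is
$\Sigma^{1,b}_0$ with parameters in $M$, then
$\{\vec x\in B:M\vDash\psi(\vec x)\}\in\X$.}
We use induction on~$\psi$. A number-sort atom defines a coded set. For an atom
$r(\vec x)\in D^G$, use the name
$\{(\vec x,\sigma):\vec x\in B,\ (r(\vec x),\sigma)\in D\}$. Negation was
treated above, and for disjunction we take the union of two names. For
$\exists y{<}r(\vec x)\,\psi'(\vec x,y)$, apply the inductive hypothesis to
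$\psi'$ on $\{(\vec x,y):\vec x\in B,\ y<r(\vec x)\}$ and erase the coordinate
$y$ from the resulting name.

\smallskip
The third property gives bounded comprehension, and together with the first it
gives induction. The BASIC axioms pass from $N$ to its substructure~$I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:exp_poly}]
First, $M\vDash T$. Let $\forall\vec z\,\exists\vec X\,\theta(\vec X,\vec z)$
be in $\forall\St_1(\NN)$ and let $\vec z\in I$. Then $N$ has coded
witnesses~$\vec X$. The bounded formula $\theta$ reads them only below the
value of a term in~$\vec z$. Truncated at that value, they belong to $\X$ and
are witnesses in~$M$.

In particular, for $e,t\in I$ the computation that $N$ has for $(e,t)$ is also
a computation in~$M$. All other such computations in $M$ agree with it, so
$\acc(e,t)$ has the same truth value in $M$ as in~$N$.

Suppose that $M\vDash\alpha^c_\phi$, and put $n=|a|$. By the previous
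paragraph, $\{x<2^n:M\vDash\phi(x)\}$ is definable in~$N$. It contains
$(a-1)/2$, so it has a least element~$x$, and clearly $x\ne0$. Take a perfect
matching on $\{0,\dots,2x\}$ in~$M$. Delete the vertices $2x-1$ and $2x$ and,
unless they were matched to each other, join their former partners. The result
is in $M$ by comprehension and witnesses $\phi(x-1)$, a contradiction.
\end{proof}

\section{$\NEXP$ and $\coNEXP$}

We keep the formula $\phi$, the model $M$ and the notation from its
construction.

\begin{proof}[Proof of Theorem~\ref{the:conexp}]
Suppose that $T\vdash\forall x\,(\phi(x)\leftrightarrow\forall S\,\chi(x,S))$,
where $\chi$ is $\Sigma^b_\infty(S)$ with no other free variables. The standard
model satisfies $T$ and $\forall x\,\neg\phi(x)$. So
$\forall x\,\exists S\,\neg\chi(x,S)$ is true, and is therefore an axiom
of~$T$. Hence $T\vdash\forall x\,\neg\phi(x)$, which fails in~$M$.
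\end{proof}

For Theorem~\ref{the:conexp_poly} we follow the formalization proposed
in~\cite{Tha25}. We show that, for every $\Sigma^b_\infty(S)$ formula
$\chi(e,x,S)$, the model $M$ falsifies
\begin{equation}\label{eq:advice}
\forall n{\in}\Log\ \exists e\ \forall x{<}2^n\
\bigl(\phi(x)\leftrightarrow\forall S\,\chi(e,x,S)\bigr).
\end{equation}
The reason is that $\neg\phi$ defines the small numbers in $M$, while $\NEXP$
predicates spill over this cut.

\begin{lem}\label{lem:overspill}
Let $\psi(x,S)$ be $\Sigma^b_\infty(S)$, with number parameters from~$I$. If
$M\vDash\exists S\,\psi(x,S)$ for all small~$x$, then
$M\vDash\exists S\,\psi(x,S)$ for some large $x<a$.
\end{lem}

\begin{proof}
Working in $N$, for each $x<a$ unfold $\psi(x,S)$ into a circuit of standard
depth and unbounded fan-in, whose inputs are bits of~$S$. A gate is given by a
subformula and values for its variables. Let $\Gamma_x$ be the usual CNF, with
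a variable for each input and gate, saying that all gates are evaluated
correctly and the output is true. Since $\psi$ is bounded, the literals are
indexed by elements of $I$, and there is a single small $h\ge1$ such that each
$\Gamma_x$ has fewer than $2^h$ clauses. A \emph{solution} is a set of literals
that meets every clause and contains no complementary pair. By comprehension
and induction on subformulas, $M\vDash\exists S\,\psi(x,S)$ if and only if
$\Gamma_x$ has a solution in~$\X$.

Say that $\gamma$ \emph{certifies} $x$ if there is a coded set $E$ of pairs
$(\ell,\pi)$, where $\ell$ is a literal in the variables of $\Gamma_x$ and
$\card{\pi}<2h$, such that:
\begin{enumerate}
\item[(a)] for every clause $K$ of $\Gamma_x$ and every $\tau\supseteq\gamma$
with at least $4h$ free vertices, there is $(\ell,\pi)\in E$ with $\ell\in K$
and $\pi$ compatible with~$\tau$;
\item[(b)] if $(\ell,\pi)$ and $(\neg\ell,\pi')$ are in $E$, then
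$\gamma\cup\pi\cup\pi'$ is not a matching.
\end{enumerate}
This relation is definable in $N$ without the smallness predicate, and it is
preserved when $\gamma$ is extended. We claim that $\Gamma_x$ has a solution in
$\X$ if and only if some $\gamma\in G$ certifies~$x$.

If $\gamma\in G$ certifies $x$ using $E$, then $E^G$ meets every clause by (a)
and genericity, and contains no complementary pair by~(b).

Conversely, let $D^G$ be a solution. For each clause $K$ let $F_K$ be the set
of $\sigma$ such that $(\ell,\sigma)\in D$ for some $\ell\in K$.
By~\eqref{eq:shallow}, all the $F_K$ are $h$-shallow over some $\rho\in G$. Let
$P$ be the set of conditions that either are compatible with no member of
some~$F_K$, or contain $\sigma\cup\sigma'$ for some
$(\ell,\sigma),(\neg\ell,\sigma')\in D$. As $D^G$ is a solution, $G$
misses~$P$. By~\eqref{eq:generic} some $\gamma\in G$ has no extension in~$P$,
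and we may assume $\gamma\supseteq\rho$. Let $E$ consist of the pairs
$(\ell,\pi)$, with $\ell$ a literal and $\card{\pi}<2h$, for which
$\rho\cup\pi$ is a matching containing some $\sigma$ with $(\ell,\sigma)\in D$.

Now (b) holds, since otherwise $\gamma\cup\pi\cup\pi'$ would be in~$P$.
For~(a), shallowness gives $\pi$ compatible with $\tau$ such that
$\card{\pi}<2h$ and $\rho\cup\pi$ decides~$F_K$. The condition $\gamma\cup\pi$
is not in~$P$, so $\rho\cup\pi$ is compatible with a member of $F_K$, and
therefore contains one. This proves the claim.

Suppose that the conclusion of the lemma fails. By the claim
and~\eqref{eq:generic}, there is $\gamma\in G$ such that no condition extending
$\gamma$ certifies a large $x<a$. For $j\ge1$ in $N$, let $x_j$ be the greatest
$x<a$ certified by an extension of $\gamma$ with at least $a^{1/j}$ free
vertices, or $0$ if there is none. The map $j\mapsto x_j$ is definable in~$N$.
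For standard $j$ these extensions are conditions, so $x_j$ is small and
$(x_j)^j<a$. By overspill in $N$, we have $(x_j)^j<a$ for some
nonstandard~$j$. Then $x_j+1$ is small, so it is certified by a member of~$G$,
which we may take to extend~$\gamma$. This is a condition and $j$ is
nonstandard, so it has at least $a^{1/j}$ free vertices. This contradicts the
definition of~$x_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:conexp_poly}]
We show that, for $x\in I$, $M\vDash\phi(x)$ if and only if $x$ is large. If
$x$ is small, the edges on $\{0,\dots,2x\}$ have codes below some small~$b$.
Since $2^b\in I$, induction in $M$ shows that the first $b$ bits of any
$Y\in\X$ are the binary digits of a number. A witness to $\phi(x)$ would thus
be coded in~$N$, which is impossible.

If $x$ is large, then by genericity some $\rho\in G$ has $v\le2x+1$ free
vertices, where $v$ is odd. The matching $\bigcup G$ pairs these vertices among
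themselves. Transfer this pairing to $[0,v)$ by a coded bijection, and pair off
$v,\dots,2x$ consecutively. The result is in $M$ by comprehension and
witnesses~$\phi(x)$.

If $M$ satisfied~\eqref{eq:advice}, then taking $n=|a|$ would give $e\in I$
such that, for $x<a$, the formula $\exists S\,\neg\chi(e,x,S)$ holds in $M$
exactly when $x$ is small. This contradicts Lemma~\ref{lem:overspill}.
\end{proof}

The sentence
$\exists e\,\forall x\,(\phi(x)\leftrightarrow\forall S\,\chi(e,x,S))$
implies~\eqref{eq:advice}, so it too fails in~$M$. Thus
Theorem~\ref{the:conexp} also holds for $\coNEXP$ with parameters, the other
case left open in~\cite{Tha25}.

\end{document}
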